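\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\ric}{Rc}
\DeclareMathOperator{\scal}{R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\LOT}{LOT}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Formal Poincar\'e-Bach metrics]{The free data for formal Poincar\'e-Bach metrics: a short proof and a missing constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaee and Woolgar stated an existence and uniqueness theorem for formal power series of asymptotically hyperbolic Bach-flat $4$-metrics with prescribed data at conformal infinity. We give a short treatment of this problem. By conformal invariance it is a regular Cauchy problem, and one formula for the electric Weyl tensor yields both the recursion and the constraints. The uniqueness assertion holds as stated. The existence assertion is false as stated, because the second-order datum must obey an additional scalar equation. We give an explicit counterexample, and we prove existence for all data that obey this equation. This is the largest class of data for which the theorem is true.
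\end{abstract}

\maketitle

\section{Introduction}

\noindent Fefferman and Graham \cite{FG1, FG2} showed how to solve the Einstein equation order by order at the conformal infinity of an asymptotically hyperbolic manifold, and identified the coefficients that the equation leaves free. Alaee and Woolgar \cite{AW} took up the same problem for the $4$-dimensional Bach equation
\begin{equation}\label{bach}
0=B_{ac}:=\nabla^b\nabla^dW_{abcd}+P^{bd}W_{abcd}\ ,
\end{equation}
in which $W$ and $P$ are the Weyl and Schouten tensors. The unknown is a metric in normal form
\begin{equation}\label{normal}
g=\frac{1}{x^2}\left(dx^2\oplus h_x\right)\ ,
\end{equation}
where $h_x\equiv h(x)$ is a formal power series in $x$ whose coefficients are symmetric $(0,2)$-tensors on a $3$-manifold $\Sigma$. The conformal infinity is $(\Sigma,[h(0)])$. Solutions are called \emph{Poincar\'e-Bach} metrics. Below, primes are $x$-derivatives, $\tr$ and $\tf$ are the trace and the tracefree part, and $B^\perp$ is the part of $B$ tangent to the level sets of $x$.

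\subsection{The free data}
Motivated by Maldacena's proposal \cite{Maldacena} that the condition $h'(0)=0$ should help to single out Einstein metrics among Bach-flat ones, the authors of \cite{AW} prescribe
\begin{equation}\label{data}
\begin{gathered}
h(0)=h_0\ ,\quad h'(0)=0\ ,\quad \tf_{h_0}h''(0)=\Phi\ ,\quad \tf_{h_0}h'''(0)=\Psi\ ,\\
\tr_{h_0}h^{(i)}(0)=T_i\quad (i\ge2)\ .
\end{gathered}
\end{equation}
Their main result \cite[Theorem 1.1]{AW} asserts that there is a unique formal Poincar\'e-Bach metric with these data whenever $\dv_{h_0}\Psi=0$. \emph{In that generality the existence assertion is false}, so we cannot prove it as stated. We prove the following sharp form of it.

\begin{theorem}\label{main}
Let $(\Sigma,h_0)$ be a Riemannian $3$-manifold with tracefree Ricci tensor $Z$. Fix smooth symmetric $h_0$-tracefree $(0,2)$-tensors $\Phi$, $\Psi$ and smooth functions $T_i$, $i\ge2$, on $\Sigma$.
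\begin{enumerate}
\item[(i)] Exactly one formal power series $h_x$ satisfies \eqref{data} and $\tf_{h_0}B_g^\perp=0$. In particular, at most one formal Poincar\'e-Bach metric has the data \eqref{data}.
\item[(ii)] This series solves $B_g=0$ if and only if
\begin{align}
\dv_{h_0}\Psi&=0\ ,\label{momentum}\\
4\dv_{h_0}\dv_{h_0}(\Phi+2Z)&=|\Phi|_{h_0}^2-4|Z|_{h_0}^2\ .\label{scalar}
\end{align}
\end{enumerate}
\end{theorem}

Thus the conclusion of \cite[Theorem 1.1]{AW} holds precisely for those of its data that satisfy \eqref{scalar}. This equation does not involve $\Psi$ or the $T_i$. It was missed for the following reason. The recursion in \cite[Lemma 4.2]{AW} solves only the tracefree part of $B^\perp=0$, while \cite[Proposition 3.3]{AW}, which disposes of the other components, assumes that all of $B^\perp$ vanishes. The trace of $B^\perp$ is $-B(\partial_x,\partial_x)$, and \eqref{scalar} is the vanishing of its leading coefficient.

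In \cite{AW}, the Bach tensor of the singular metric $g$ is expanded component by component in terms of $\ric_g+3g$. We work with the regular metric $x^2g$ instead. No such expansion is then needed, and the Bianchi identity has no exceptional order. Apart from the Gauss, Codazzi and Riccati equations, we use only the classical properties of $B$ listed in Section \ref{conventions}.

The scheme of solving the tangential equations and propagating the others by the Bianchi identity is the standard one, used in \cite{FG2} and \cite{AW}. Treating the Bach equation as a Cauchy problem is also not new: see Schimming \cite{Schimming}, and Kami\'nski \cite{Kaminski}, who proves Lorentzian well-posedness under the constraint that $B(N,\cdot)$ vanish on the initial surface, $N$ being the normal. Equations \eqref{momentum} and \eqref{scalar} correspond to the momentum and Hamiltonian constraints of Weyl gravity (see \cite{KOT}).

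The closest earlier computation is that of Gursky and Zhang \cite[Lemmas 3.1 and 3.2]{GZ}. They evaluate the normal-normal Bach equation on an umbilic boundary conformal to a space form, under a further third-order boundary condition. They obtain the case $Z=0$ of \eqref{scalar}, and integrate it to show that $W$ vanishes on the boundary. In \cite{GILM} it is already remarked that the field equations restrict the second-order coefficient when $h'(0)=0$. In \cite{BG}, the normal-tangential part of $B$ is related to the divergence of a third-order boundary invariant, as in \eqref{momentum}. What we add is a short self-contained proof that \eqref{momentum} and \eqref{scalar} are the only obstructions for the data \eqref{data}, and the resulting correction to \cite{AW}.

\subsection{Choosing $\Phi$}
Poincar\'e-Einstein metrics have $\Phi=-2Z$ \cite{FG2}, and this choice satisfies \eqref{scalar} for every $h_0$. The data used in \cite[Corollaries 1.2 and 1.3]{AW} are of this kind, so the extra constraint does not affect them. Other choices are strongly restricted.

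\begin{corollary}\label{closed}
Let $\Sigma$ be closed. The data of any formal Poincar\'e-Bach metric with $h'(0)=0$ obey
\begin{equation}\label{integral}
\int_\Sigma|\Phi|_{h_0}^2\,dV_{h_0}=4\int_\Sigma|Z|_{h_0}^2\,dV_{h_0}\ .
\end{equation}
In particular, $\Phi=0$ if $h_0$ is Einstein. If $h_0$ has constant scalar curvature, then both $\Phi=-2Z$ and $\Phi=2Z$ occur, with arbitrary $T_i$ and arbitrary tracefree, divergence-free $\Psi$.
\end{corollary}

On the round $3$-sphere, for instance, every $\Phi\neq0$ is a counterexample to the existence assertion of \cite[Theorem 1.1]{AW}.

\subsection{Preview}
Section 2 fixes conventions and removes the pole at $x=0$. Section 3 finds the leading term of the Bach tensor and draws the consequence of the Bianchi identity. Section 4 solves the recursion, computes the constraints, and proves Theorem \ref{main} and Corollary \ref{closed}. It ends with a counterexample that can be checked by hand.

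\section{Preliminaries}

\subsection{Notation and conventions}\label{conventions}
We use coordinates $(x^0=x,y^i)$, with $y^i$ local coordinates on $\Sigma$. Indices $a,b,c,d$ run from $0$ to $3$, and $i,j,k,l$ from $1$ to $3$. In dimension $4$ our curvature conventions are $R_{ac}=g^{bd}R_{abcd}$, $P=\frac12\left(\ric-\frac16\scal g\right)$, and
\begin{equation}\label{weyl}
W_{abcd}=R_{abcd}-P_{ac}g_{bd}-P_{bd}g_{ac}+P_{ad}g_{bc}+P_{bc}g_{ad}\ .
\end{equation}
The Bach tensor of any $4$-metric is symmetric and satisfies the classical identities
\begin{equation}\label{classical}
g^{ab}B_{ab}=0\ ,\qquad \nabla^bB_{ba}=0\ ,\qquad B_{\Omega^2g}=\Omega^{-2}B_g
\end{equation}
for every positive function $\Omega$ (see \cite{Bach, Derdzinski}; they are collected in \cite[Lemma 2.1]{GZ}).

All tensors below are formal series in $x$ with smooth coefficients. We write $S=\cO(x^m)$ if the coordinate components of $S$ are divisible by $x^m$. Identities valid for smooth metrics remain valid for formal ones, since each coefficient can be computed from a polynomial truncation of $h_x$.

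\subsection{The compactified metric}
Put $\tilde g:=x^2g=dx^2\oplus h_x$. By \eqref{classical},
\begin{equation}\label{reduction}
B_g=x^2B_{\tilde g}\ ,
\end{equation}
so we may replace $B_g$ by $B_{\tilde g}$ in Theorem \ref{main}. \emph{From now on $\nabla$, $R_{abcd}$, $P$, $W$ and $B$ are those of $\tilde g$.} They have no pole at $x=0$.

Let $D$ be the Levi-Civita connection of $h_x$. The Christoffel symbols $\Gamma^i_{jk}$ of $\tilde g$ are those of $D$, and the only others that can be nonzero are
\begin{equation}\label{christoffel}
\Gamma^0_{ij}=-\tfrac12h'_{ij}\ ,\qquad \Gamma^i_{0j}=\Gamma^i_{j0}=\tfrac12h^{ik}h'_{kj}\ .
\end{equation}
Let $h'*h'$ stand for any tensor that is algebraic and homogeneous quadratic in $h_x'$, with coefficients built from $h_x$ and $h_x^{-1}$. The Riccati, Gauss and Codazzi equations read
\begin{equation}\label{gauss}
\begin{gathered}
R_{0i0j}=-\tfrac12h''_{ij}+h'*h'\ ,\qquad R_{ikjl}=R^{h_x}_{ikjl}+h'*h'\ ,\\
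R_{0ijk}=\tfrac12\left(D_kh'_{ij}-D_jh'_{ik}\right)\ .
\end{gathered}
\end{equation}

\section{The Bach tensor}

\subsection{Bach tensor in terms of the electric Weyl tensor}
Define $\cE_{ij}:=W_{0i0j}$. This tensor is symmetric and $h_x$-tracefree. By \eqref{gauss}, the tangential part of the Ricci tensor of $\tilde g$ is $-\frac12h_x''+\ric_{h_x}+h'*h'$. Hence, with $Z_x:=\tf_{h_x}\ric_{h_x}$,
\begin{equation}\label{schouten}
\tf_{h_x}P^\perp=-\tfrac14\left(\tf_{h_x}h_x''-2Z_x\right)+h'*h'\ .
\end{equation}
By \eqref{weyl}, $\cE_{ij}=R_{0i0j}-P_{ij}-P_{00}h_{ij}$. Taking the tracefree part gives
\begin{equation}\label{electric}
\cE=-\tfrac14\left(\tf_{h_x}h_x''+2Z_x\right)+h'*h'\ .
\end{equation}

Write $\LOT$ for any polynomial in the components of $h_x^{-1}$, $h_x$, $h_x'$, $h_x''$, $h_x'''$ and their $y$-derivatives.

\begin{lemma}\label{leading}
We have $B^\perp=-\frac14\tf_{h_x}h_x^{(4)}+\LOT$ and $B_{0a}=\LOT$.
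\end{lemma}

\begin{proof}
The tensors $W$ and $P$ involve $x$-derivatives of $h_x$ of order at most two, and the Christoffel symbols involve those of order at most one. A fourth $x$-derivative can therefore arise in \eqref{bach} only when both covariant derivatives act as $\partial_x$ on a component of $W$. That is, $B_{ac}=\partial_x^2W_{a0c0}+\LOT$. Now $W_{00c0}=0$ and $W_{i0j0}=\cE_{ij}$, so the claim follows from \eqref{electric}.
\end{proof}

\subsection{The Bianchi identity}

\begin{lemma}\label{bianchi}
If $\tf_{h_0}B^\perp=0$, and $B_{0a}=0$ at $x=0$ for all $a$, then $B=0$.
\end{lemma}

\begin{proof}
Certainly $B=\cO(x^0)$. Suppose that $B=\cO(x^m)$ for some $m\ge0$. Neither $y$-derivatives nor multiplication by Christoffel symbols can lower the order in $x$, so
\[
0=\nabla^bB_{ba}=\partial_xB_{0a}+\cO(x^m)\ .
\]
As $B_{0a}$ vanishes at $x=0$, this gives $B_{0a}=\cO(x^{m+1})$. Since $B$ is tracefree and $h_x=h_0+\cO(x)$, it follows that
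\[
\tr_{h_0}B^\perp=\tr_{h_x}B^\perp+\cO(x^{m+1})=-B_{00}+\cO(x^{m+1})=\cO(x^{m+1})\ .
\]
Together with $\tf_{h_0}B^\perp=0$, this shows that $B=\cO(x^{m+1})$. The lemma follows by induction.
\end{proof}

\section{Proof of the main theorem}

\subsection{The equation for $B_{ij}$}

\begin{proposition}\label{recursion}
Exactly one formal series $h_x$ satisfies \eqref{data} and $\tf_{h_0}B^\perp=0$.
\end{proposition}

\begin{proof}
Differentiating the first formula of Lemma \ref{leading} $m\ge0$ times at $x=0$ gives
\[
\partial_x^mB^\perp\big|_{x=0}=-\tfrac14\tf_{h_0}h^{(m+4)}(0)+F_m\ ,
\]
where $F_m$ is a smooth symmetric tensor on $\Sigma$ determined by $h(0),\dots,h^{(m+3)}(0)$. So the equation $\tf_{h_0}B^\perp=0$ and the trace conditions of order at least four in \eqref{data} together say exactly that
\[
h^{(m+4)}(0)=4\tf_{h_0}F_m+\tfrac13T_{m+4}\,h_0\ ,\qquad m=0,1,2,\dots
\]
The remaining conditions in \eqref{data} fix $h(0),\dots,h'''(0)$, and this recursion then defines each later coefficient uniquely.
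\end{proof}

\subsection{The equations for $B_{00}$ and $B_{0i}$}

\begin{proposition}\label{constraints}
For any series $h_x$ satisfying \eqref{data}, we have at $x=0$
\begin{align}
B_{0j}&=\tfrac14\left(\dv_{h_0}\Psi\right)_j\ ,\label{B0j}\\
B_{00}&=-\tfrac14\dv_{h_0}\dv_{h_0}(\Phi+2Z)+\tfrac1{16}\left(|\Phi|_{h_0}^2-4|Z|_{h_0}^2\right)\ .\label{B00}
\end{align}
\end{proposition}

\begin{proof}
Since $h'(0)=0$, the symbols \eqref{christoffel} vanish at $x=0$. So on that hypersurface, for any tensor, $\nabla_0$ acts as $\partial_x$ and $\nabla_i$ acts as $D_i$, with indices equal to $0$ treated as labels. The Codazzi equation gives $R_{0ijk}=0$ there, and hence also $P_{0i}=0$ and $W_{0ijk}=0$.

Let $C_{abc}:=\nabla^dW_{abcd}$. At $x=0$ we obtain
\[
C_{0i0}=D^j\cE_{ij}\ ,\qquad C_{0ij}=\partial_xW_{0ij0}+D^kW_{0ijk}=-\cE'_{ij}\ .
\]
As $C_{abc}$ and $W_{abcd}$ are skew in $a,b$, equation \eqref{bach} at $x=0$ becomes $B_{0c}=D^iC_{0ic}+P^{id}W_{0icd}$. Therefore
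\begin{equation}\label{twoconstraints}
B_{0j}=-D^i\cE'_{ij}\ ,\qquad B_{00}=D^iD^j\cE_{ij}+P^{ij}\cE_{ij}\qquad\text{at }x=0\ .
\end{equation}
Finally, $h_x=h_0+\cO(x^2)$ and $h'*h'=\cO(x^2)$, so \eqref{electric} and \eqref{schouten} give
\[
\cE=-\tfrac14(\Phi+2Z+x\Psi)+\cO(x^2)\ ,\qquad \tf_{h_0}P^\perp=-\tfrac14(\Phi-2Z)+\cO(x)\ .
\]
Substitute these into \eqref{twoconstraints}. The trace of $P^\perp$ does not contribute, because $\cE$ is tracefree.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{reduction}, part (i) is Proposition \ref{recursion}. By Lemma \ref{bianchi}, the series in (i) is Bach-flat if and only if $B_{00}$ and $B_{0j}$ vanish at $x=0$. By Proposition \ref{constraints}, this happens if and only if \eqref{momentum} and \eqref{scalar} hold.
\end{proof}

The assumption $h'(0)=0$ was used only in Proposition \ref{constraints}. The same proof therefore shows that an arbitrary $3$-jet of $h_x$, with arbitrary traces $T_i$ for $i\ge4$, extends to a formal Poincar\'e-Bach metric if and only if $B_{0a}=0$ at $x=0$, and that the extension is unique. By Lemma \ref{leading}, this condition involves only the $3$-jet.

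\begin{proof}[Proof of Corollary \ref{closed}]
Integrating \eqref{scalar} over $\Sigma$ gives \eqref{integral}, and so $\Phi=0$ when $Z=0$. If $h_0$ has constant scalar curvature, then $\dv_{h_0}Z=\frac16\,d\scal_{h_0}=0$. Both sides of \eqref{scalar} then vanish for $\Phi=\pm2Z$, and Theorem \ref{main} applies.
\end{proof}

\subsection{A counterexample}
The following example refutes the unconstrained existence assertion without using Proposition \ref{constraints}, and so also provides a check on \eqref{B00}. Let $\gamma$ be a metric of constant curvature $\kappa$ on a closed surface $N$. On $\Sigma=S^1\times N$ take
\[
h_x=\cos^2x\,dt^2+\gamma\ .
\]
Then $\tilde g$ is locally the product of the unit $2$-sphere with $(N,\gamma)$, so $\nabla W=0$. Choose an orthonormal frame with $e_0=\partial_x$, with $e_1$ along $\partial_t$, and with $e_2,e_3$ tangent to $N$. In this frame the Ricci tensor is $\operatorname{diag}(1,1,\kappa,\kappa)$, and \eqref{weyl} gives $W_{0101}=\frac13(1+\kappa)$ and $W_{0202}=W_{0303}=-\frac16(1+\kappa)$. Directly from \eqref{bach},
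\begin{equation}\label{example}
B_{00}=\tfrac12R^{bd}W_{0b0d}=\tfrac16\left(1-\kappa^2\right)\ .
\end{equation}
The data of this metric are $\Phi=-2\tau$, $\Psi=0$ and $Z=-\kappa\tau$, where $\tau:=\tf_{h_0}dt^2$ is parallel and $|\tau|^2_{h_0}=\frac23$. Formula \eqref{B00} thus agrees with \eqref{example}.

Now take $\kappa=0$. The flat metric $h_0$ on the $3$-torus, with $\Phi=-2\tau$, $\Psi=0$, $T_2=-2$, $T_3=0$ and any $T_i$ for $i\ge4$, meets all the hypotheses of \cite[Theorem 1.1]{AW}. Every series with these data has the same $3$-jet as $\cos^2x\,dt^2+\gamma$. By Lemma \ref{leading}, every such series has $B_{00}=\frac16$ at $x=0$, so none is Bach-flat.

The values $\kappa=-1$ and $\kappa=1$ give exact Bach-flat metrics, conformally flat and Einstein respectively. They realize the two choices $\Phi=-2Z$ and $\Phi=2Z$ of Corollary \ref{closed}.

\end{document}
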